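\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Bilinear operators of $S_{0,0}$-type: a short proof]
{A short proof of the boundedness of bilinear pseudo-differential
operators of $S_{0,0}$-type on $L^2\times L^2$}
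\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kato, Miyachi and Tomita characterized the weights for which all
bilinear pseudo-differential operators in the associated class of
$S_{0,0}$-type map $L^2\times L^2$ to the amalgam space $(L^2,\ell^1)$.
We give a short proof of their theorem. The boundedness is derived from
the fundamental theorem of calculus on cubes, Parseval's identity, and
the Cauchy--Schwarz inequality. We also recover their theorems for
symbols of limited smoothness.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

A bounded measurable function $\sigma$ on $(\R^n)^3$ determines the
bilinear pseudo-differential operator
\[
T_\sigma(f_1,f_2)(x)=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}
e^{ix\cdot(\xi_1+\xi_2)}\sigma(x,\xi_1,\xi_2)
\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,d\xi_1d\xi_2,
\]
which acts on Schwartz functions. We call $T_\sigma$ bounded from
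$L^2\times L^2$ to a function space $Y$ if
$\|T_\sigma(f_1,f_2)\|_Y\le C\|f_1\|_{L^2}\|f_2\|_{L^2}$ with $C$
independent of $f_1,f_2\in\calS(\R^n)$.

By the theorem of Calder\'on--Vaillancourt \cite{CV}, a linear
pseudo-differential operator is bounded on $L^2$ when its symbol is
bounded together with all derivatives. B\'enyi--Torres \cite{BT} found
that the same hypothesis does not give the $L^2\times L^2\to L^1$
boundedness of $T_\sigma$. Thus the symbol has to decay in
$(\xi_1,\xi_2)$. For the bilinear H\"ormander class $BS^m_{0,0}$, where
all derivatives are $O((1+|\xi_1|+|\xi_2|)^m)$, Miyachi--Tomita
\cite{MT} showed that the exact condition is $m\le -n/2$.
Kato--Miyachi--Tomita \cite{KMT} then found all the admissible patterns
of decay.

The aim of this paper is to give a simpler proof of the last result.
Its statement requires two definitions from \cite{KMT}.

\begin{defn}\label{defBS}
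Let $W\ge0$ be a bounded function on $\R^n\times\R^n$. The class
$BS^W_{0,0}(\R^n)$ consists of the $\sigma\in C^\infty((\R^n)^3)$ with
\[
|\partial^\alpha_{x,\xi_1,\xi_2}\sigma(x,\xi_1,\xi_2)|
\le C_\alpha W(\xi_1,\xi_2)
\]
for every multi-index $\alpha$.
\end{defn}

\begin{defn}\label{defB}
For a function $V\ge0$ on $\Z^n\times\Z^n$, let
$\|V\|_\calB\in[0,\infty]$ be the best constant in the inequality
\begin{equation}\label{eqB}
\sum_{\nu_1,\nu_2\in\Z^n}V(\nu_1,\nu_2)A(\nu_1+\nu_2)B_1(\nu_1)B_2(\nu_2)
\le\|V\|_\calB\|A\|_{\ell^2}\|B_1\|_{\ell^2}\|B_2\|_{\ell^2}
\end{equation}
for nonnegative $A,B_1,B_2\in\ell^2(\Z^n)$. We write $V\in\calB$ if
$\|V\|_\calB<\infty$.
\end{defn}

The following is \cite[Theorem 1.3]{KMT}. The spaces $(L^2,\ell^1)$ and
$h^1$ are recalled in Section \ref{secPrelim}.

\begin{thm}\label{thmMain}
Let $V\ge0$ be bounded on $\Z^n\times\Z^n$ and let $Q=[-1/2,1/2)^n$.
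Define $\widetilde V$ on $\R^n\times\R^n$ by
$\widetilde V=V(\nu_1,\nu_2)$ on $(\nu_1+Q)\times(\nu_2+Q)$.
\begin{enumerate}
\item Suppose that, for some $r\in(0,\infty)$, the operator $T_\sigma$
is bounded from $L^2\times L^2$ to $L^r$ for every
$\sigma\in BS^{\widetilde V}_{0,0}(\R^n)$. Then $V\in\calB$.
\item Suppose $V\in\calB$ and $\sigma\in BS^{\widetilde V}_{0,0}(\R^n)$.
Then $T_\sigma$ is bounded from $L^2\times L^2$ to $(L^2,\ell^1)$, and
hence to $h^1$ and to $L^r$ for $1\le r\le2$.
\end{enumerate}
\end{thm}

\begin{example}[{\cite[Example 1.4]{KMT}}]\label{exV}
The class $\calB$ contains
\[
(1+|\nu_1|+|\nu_2|)^{-n/2}\quad\text{and}\quad
(1+|\nu_1|)^{-a_1}(1+|\nu_2|)^{-a_2},
\]
where $a_1,a_2>0$ and $a_1+a_2=n/2$. The first weight corresponds to
$BS^{-n/2}_{0,0}$.
\end{example}

Let us recall the existing proofs. In \cite{KMT}, the weight $V$ is
first replaced by a moderate majorant and the symbol is split into
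Littlewood--Paley pieces. Each piece is then handled by a long estimate
modeled on Boulkhemair \cite{Bou}. The same authors extended the theorem
to multilinear operators on amalgam spaces \cite{KMT2} and to Wiener
amalgam spaces \cite{KMT3}, by developing this method. For power
weights there are also the arguments of Hamada--Shida--Tomita \cite{HST}
and of \cite{KMT4}, which start from a smooth partition of unity in the
frequency variables and continue with kernel and square function
estimates or with Fourier series. These later papers contain results for
other function spaces, which we do not consider here.

Our proof of (2) cuts the variables $x,\xi_1,\xi_2$ sharply into cubes.
On each product of cubes, the fundamental theorem of calculus represents
the symbol as an average of multiples of indicator functions of boxes.
The point is that, up to translation, the same boxes serve for all
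cubes. For a fixed box, the desired estimate is just \eqref{eqB} combined
with Parseval's identity. Thus we need no smooth cutoff, no
Littlewood--Paley decomposition, no kernel or square function estimate,
and no regularization of $V$. In the proof of (1) we keep the random
lattice bump multipliers of \cite{KMT}, which originate in \cite{MT},
but we replace the closed graph theorem and Khintchine's inequality by a
fourth moment and Fatou's lemma. This produces one multiplier that is
unbounded for all $r$ at once.

The tools themselves are classical. Averaging over boxes is the device
in the usual proof of the Marcinkiewicz multiplier theorem
\cite[Chapter IV, \S6]{Stein}. Splitting a frequency into its integer
and fractional parts underlies the Zak transform \cite{Zak}. For linear
operators, conditions involving at most one derivative in each variable,
as in Proposition \ref{propKey} below, go back to Cordes \cite{Cordes};
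see also Hwang \cite{Hwang} for an elementary treatment. A relation
between lattice bump multipliers and periodic bilinear operators, akin
to our estimate for a fixed box, was established in \cite{KMT5}.

The paper is arranged as follows. Section \ref{secPrelim} fixes the
notation, and Section \ref{secB} restates \eqref{eqB} and verifies
Example \ref{exV}. Theorem \ref{thmMain} is proved in Section
\ref{secMain}. In Section \ref{secLimited}, which is not needed for
Theorem \ref{thmMain}, we obtain the two theorems of \cite{KMT} on
symbols of limited smoothness from the same decomposition into cubes.

\section{Preliminaries}\label{secPrelim}

\subsection{Basic notations}
We use $\widehat f(\xi)=\calF f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
$\langle x\rangle=(1+|x|^2)^{1/2}$, and $\N_0=\{0,1,2,\dots\}$. The
indicator function of $E$ is $\one_E$. The letter $\nu$ always stands
for a pair $(\nu_1,\nu_2)\in\Z^n\times\Z^n$. We write $X\lesssim Y$ if
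$X\le CY$, where $C$ depends only on $n$, and in Section
\ref{secLimited} also on the weight and the exponents. For
$\br=(r_1,\dots,r_n)\in[1,\infty]^n$, the norm of $\ell^{\br}(\Z^n)$ is
obtained by taking the $\ell^{r_1}$ norm in the first coordinate, then
the $\ell^{r_2}$ norm in the second, and so on.

\subsection{Amalgam spaces and $h^1$}\label{subsecAmalgam}
The amalgam space $(L^2,\ell^{\br})$ has the norm
\[
\|u\|_{(L^2,\ell^{\br})}
=\big\|\,\|u\|_{L^2(\mu+Q)}\big\|_{\ell^{\br}_\mu(\Z^n)},
\]
and we write $(L^2,\ell^r)$ when all entries of $\br$ equal $r$. It is
convenient to use cubes of side $2\pi$. Set
\[
[u](m)=\|u(2\pi(m+\cdot))\|_{L^2(Q)},\qquad m\in\Z^n.
\]
Then
\begin{equation}\label{eqCubes}
\|u\|_{(L^2,\ell^{\br})}\lesssim\|[u]\|_{\ell^{\br}}.
\end{equation}
Indeed, if $2\pi(m(\mu)+Q)$ contains the lowest corner of $\mu+Q$, then
the cubes $2\pi(m(\mu)+e+Q)$, $e\in\{0,1\}^n$, cover $\mu+Q$. The map
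$\mu\mapsto m(\mu)$ acts coordinatewise and is at most $7$-to-$1$ in
each coordinate.

For $1\le r\le2$, H\"older's inequality on each cube gives
$(L^2,\ell^1)\hookrightarrow(L^2,\ell^r)\hookrightarrow L^r$.
The local Hardy space $h^1$ of Goldberg \cite{Gol} has the norm
$\|\sup_{0<t<1}|\phi_t*u|\|_{L^1}$, where $\phi_t=t^{-n}\phi(\cdot/t)$
and we may take $\phi\in C_c^\infty$ supported in $Q$ with integral $1$.
If $u$ vanishes outside $\mu+Q$, this supremum vanishes outside
$\mu+[-1,1]^n$ and is dominated by the Hardy--Littlewood maximal
function of $u$. The Cauchy--Schwarz inequality and the $L^2$ maximal
theorem then give $\|u\|_{h^1}\lesssim\|u\|_{L^2}$. Summing over the
cubes, we get $(L^2,\ell^1)\hookrightarrow h^1$.

\section{Class $\calB$}\label{secB}

Point masses in \eqref{eqB} show that $V\le\|V\|_\calB$. If $V\in\calB$,
$|c(\nu)|\le V(\nu)$, and $B_1,B_2\in\ell^1(\Z^n)$ are complex
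sequences, then
\begin{equation}\label{eqTorus}
\Big\|\sum_\nu c(\nu)B_1(\nu_1)B_2(\nu_2)e^{2\pi it\cdot(\nu_1+\nu_2)}
\Big\|_{L^2_t(Q)}\le\|V\|_\calB\|B_1\|_{\ell^2}\|B_2\|_{\ell^2}.
\end{equation}
In fact, by Parseval's identity the left side is at most the $\ell^2_k$
norm of $\sum_{\nu_1+\nu_2=k}V(\nu)|B_1(\nu_1)B_2(\nu_2)|$, and
\eqref{eqB} bounds this norm by duality.

\begin{proof}[Proof of Example \ref{exV}]
The first weight is smaller than the second, which we call $V$. By the
Cauchy--Schwarz inequality, the part of the sum in \eqref{eqB} with
$|\nu_1|\le|\nu_2|$ is at most
\[
\|A\|_{\ell^2}\|B_1\|_{\ell^2}
\Big(\sum_{\nu_2}B_2(\nu_2)^2\sum_{|\nu_1|\le|\nu_2|}V(\nu)^2\Big)^{1/2}.
\]
Since $2a_1<n$, the inner sum is $O((1+|\nu_2|)^{n-2a_1-2a_2})=O(1)$.
The other part is symmetric.
\end{proof}

\section{Main results}\label{secMain}

\subsection{Key proposition}
For $m\in\Z^n$ and $t=(t_0,t_1,t_2)\in(\R^n)^3$, put
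\begin{equation}\label{eqa}
a_{m,\nu}(t)=e^{2\pi it_0\cdot(t_1+t_2)}\,
\sigma\big(2\pi(m+t_0),\nu_1+t_1,\nu_2+t_2\big).
\end{equation}
In the definition of $T_\sigma$, substitute $x=2\pi(m+t_0)$ and
$\xi_j=\nu_j+t_j$ with $t\in Q^3$. Since
$e^{2\pi im\cdot(\nu_1+\nu_2)}=1$, we obtain
\begin{equation}\label{eqId}
\begin{split}
&(2\pi)^{2n}\,T_\sigma(f_1,f_2)(2\pi(m+t_0))\\
&\quad=\sum_\nu e^{2\pi it_0\cdot(\nu_1+\nu_2)}\int_{Q^2}a_{m,\nu}(t)
\prod_{j=1}^2e^{2\pi im\cdot t_j}\widehat{f_j}(\nu_j+t_j)\,dt_1dt_2.
\end{split}
\end{equation}

\begin{prop}\label{propKey}
Let $V\in\calB$, and let $\sigma$ be a smooth function with
$|\partial^\alpha\sigma(x,\xi_1,\xi_2)|\le\widetilde V(\xi_1,\xi_2)$ for
$\alpha\in\{0,1\}^{3n}$. Then
\[
\|T_\sigma(f_1,f_2)\|_{(L^2,\ell^1)}
\lesssim\|V\|_\calB\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
\end{prop}

\begin{proof}
For a smooth function $b$ of one variable and $-1/2\le t<1/2$,
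\[
b(t)=b(-1/2)+\int_{-1/2}^{1/2}b'(s)\one_{\{s\le t\}}\,ds.
\]
Using this in each of the $3n$ variables, we have
\begin{equation}\label{eqFTC}
a_{m,\nu}(t)=\sum_{\alpha\in\{0,1\}^{3n}}\int_{Q^3}
(\partial^\alpha a_{m,\nu})(s^\alpha)\,\one_{\{s^\alpha\le t\}}\,ds,
\qquad t\in Q^3.
\end{equation}
Here $s^\alpha\in Q^3$ is the point $s$ with $-1/2$ put in every
position where $\alpha$ has the entry $0$, and $\le$ is meant
coordinatewise.

Fix $\alpha$ and $s$. The set $\{t\in Q^3:s^\alpha\le t\}$ is a product
$E_0\times E_1\times E_2$ of subsets of $Q$, which do not depend on $m$
or $\nu$. By the Leibniz rule, the numbers
$c_m(\nu)=(\partial^\alpha a_{m,\nu})(s^\alpha)$ satisfy
$|c_m(\nu)|\lesssim V(\nu)$. If we replace $a_{m,\nu}$ in \eqref{eqId}
by the integrand of \eqref{eqFTC}, the right side becomes
\[
U^{\alpha,s}_m(t_0)=\one_{E_0}(t_0)\sum_\nu c_m(\nu)
F_1(m,\nu_1)F_2(m,\nu_2)e^{2\pi it_0\cdot(\nu_1+\nu_2)},
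\]
where
\[
F_j(m,\mu)=\int_{E_j}e^{2\pi im\cdot y}\widehat{f_j}(\mu+y)\,dy.
\]
Parseval's identity in $m$ gives
\[
\sum_{m,\mu}|F_j(m,\mu)|^2=\sum_\mu\int_{E_j}|\widehat{f_j}(\mu+y)|^2\,dy
\le\|\widehat{f_j}\|_{L^2}^2.
\]
Therefore, by \eqref{eqTorus} and the Cauchy--Schwarz inequality in $m$,
\begin{equation}\label{eqBox}
\begin{split}
\sum_m\|U^{\alpha,s}_m\|_{L^2(Q)}
&\lesssim\|V\|_\calB\sum_m
\|F_1(m,\cdot)\|_{\ell^2}\|F_2(m,\cdot)\|_{\ell^2}\\
&\le\|V\|_\calB\|\widehat{f_1}\|_{L^2}\|\widehat{f_2}\|_{L^2}.
\end{split}
\end{equation}

Since $V$ is bounded and $\widehat{f_j}\in L^1$, Fubini's theorem shows
that \eqref{eqId} equals $\sum_\alpha\int_{Q^3}U_m^{\alpha,s}(t_0)\,ds$.
By Minkowski's inequality, \eqref{eqBox}, and Plancherel's theorem,
\[
\sum_m[T_\sigma(f_1,f_2)](m)
\le\sum_\alpha\int_{Q^3}\sum_m\|U_m^{\alpha,s}\|_{L^2(Q)}\,ds
\lesssim\|V\|_\calB\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
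In view of \eqref{eqCubes}, this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

\begin{proof}
Assertion (2) is Proposition \ref{propKey}, applied to a constant
multiple of $\sigma$, together with the embeddings of Subsection
\ref{subsecAmalgam}.

To prove (1), suppose $V\notin\calB$. By monotone convergence,
\eqref{eqB} has no finite constant even for finitely supported
sequences. So for each positive integer $N$ there are finitely supported
$B_{1,N},B_{2,N}\ge0$ of $\ell^2$ norm $1$ such that
\[
d_N(k)=\sum_{\nu_1+\nu_2=k}V(\nu)B_{1,N}(\nu_1)B_{2,N}(\nu_2)
\quad\text{satisfies}\quad\|d_N\|_{\ell^2}\ge N.
\]
Let $\epsilon_k$, $k\in\Z^n$, be independent symmetric random signs, and
set
\[
P_N(t)=\sum_k\epsilon_kd_N(k)e^{2\pi ik\cdot t}.
\]
Write $\|\cdot\|_r$ for the quasi-norm of $L^r(Q)$, so that
$\|P_N\|_2=\|d_N\|_{\ell^2}$. When we expand $\E|P_N(t)|^4$, only terms
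whose four indices agree in pairs survive. Hence
$\E\|P_N\|_4^4\le3\|d_N\|_{\ell^2}^4$, and Fatou's lemma gives
\[
\E\liminf_{N\to\infty}\big(\|P_N\|_4/\|P_N\|_2\big)^4\le3.
\]
Thus we can fix the signs so that $\|P_N\|_4\le2\|P_N\|_2$ for
infinitely many $N$. For these $N$ and every $r>0$ we have
\begin{equation}\label{eqLarge}
\|P_N\|_r\ge c_r\|P_N\|_2\ge c_rN,\qquad c_r>0.
\end{equation}
This is clear if $r\ge2$. If $r<2$, it follows from H\"older's inequality
$\|P_N\|_2\le\|P_N\|_r^\theta\|P_N\|_4^{1-\theta}$, where
$1/2=\theta/r+(1-\theta)/4$.

Choose a nonzero smooth $\varphi\ge0$ supported in
$\{|\xi|\le1/(4n)\}$, and define
\begin{align*}
\sigma(\xi_1,\xi_2)&=\sum_\nu\epsilon_{\nu_1+\nu_2}V(\nu)
\varphi(\xi_1-\nu_1)\varphi(\xi_2-\nu_2),\\
\widehat{f_{j,N}}(\xi)&=\sum_{\mu\in\Z^n}B_{j,N}(\mu)\varphi(\xi-\mu).
\end{align*}
The function $\varphi(\cdot-\mu)$ is supported in the interior of
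$\mu+Q$. Consequently $\sigma\in BS^{\widetilde V}_{0,0}(\R^n)$, the
norms $\|f_{j,N}\|_{L^2}$ do not depend on $N$, and
\[
T_\sigma(f_{1,N},f_{2,N})(2\pi t)=\Phi(2\pi t)^2P_N(t),
\qquad\Phi=\calF^{-1}(\varphi^2).
\]
For $t\in Q$ and $\xi\in\supp\varphi$ we have $|2\pi t\cdot\xi|\le\pi/4$,
so $\operatorname{Re}\Phi(2\pi t)\ge\Phi(0)/\sqrt2>0$. Now
\eqref{eqLarge} shows that $T_\sigma$ is not bounded from
$L^2\times L^2$ to $L^r$ for any $r$.
\end{proof}

\section{Symbols with limited smoothness}\label{secLimited}

\subsection{Statement of the theorem}
In this section, $W$ is a positive continuous function on $\R^{2n}$
whose restriction to $\Z^n\times\Z^n$ is in $\calB$ and which satisfies
\begin{equation}\label{eqW}
W(\xi+\zeta)\lesssim W(\xi)\langle\zeta\rangle^L,
\qquad\xi,\zeta\in\R^{2n},
\end{equation}
for some $L\ge0$. In \cite{KMT} it is assumed instead that
$W^2*\langle\cdot\rangle^{-N}$ is comparable to $W^2$ for some $N>0$.
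That implies \eqref{eqW} with $L=N/2$, because
$\langle\eta+\zeta\rangle^{-N}\le
2^{N/2}\langle\eta\rangle^{-N}\langle\zeta\rangle^N$.

The $3n$ variables of a symbol will be indexed by $(j,l)$, where
$j=0,1,2$ refers to $x,\xi_1,\xi_2$ and $l=1,\dots,n$. We put
$\|u\|_{L^2_{ul}}=\sup_{z\in\Z^{3n}}\|u\|_{L^2(z+Q^3)}$.

On $\R^d$, take a smooth $\psi_0$ equal to $1$ on $\{|\xi|\le1\}$ and
supported in $\{|\xi|\le2\}$, and let
$\psi_k=\psi_0(2^{-k}\cdot)-\psi_0(2^{1-k}\cdot)$ for $k\ge1$. For
$\bk\in\N_0^{3n}$, the operator $\Delta_{\bk}$ applies the Fourier
multiplier $\psi_{k_{j,l}}(D)$, with $d=1$, in each variable $(j,l)$.
For $\bk\in\N_0^3$, the operator $\Delta^*_{\bk}$ applies
$\psi_{k_0}(D_x)\psi_{k_1}(D_{\xi_1})\psi_{k_2}(D_{\xi_2})$, with $d=n$.
The next theorem comprises \cite[Theorems 4.3 and 4.5]{KMT}.

\begin{thm}\label{thmLimited}
Let $\sigma\in L^\infty((\R^n)^3)$.
\begin{enumerate}
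\item Let $\br\in[1,2]^n$, and let $\bs=(s_{j,l})$ satisfy
$s_{0,l}=1/2$, $\min(s_{1,l},s_{2,l})\ge1/r_l-1/2$, and
$s_{1,l}+s_{2,l}=1/r_l$. If
\[
\sum_{\bk\in\N_0^{3n}}2^{\bs\cdot\bk}
\|W^{-1}\Delta_{\bk}\sigma\|_{L^2_{ul}}<\infty,
\]
then $T_\sigma$ is bounded from $L^2\times L^2$ to $(L^2,\ell^{\br})$.
\item Let $r\in[1,2]$, and let $\bs=(s_0,s_1,s_2)$ satisfy $s_0=n/2$,
$\min(s_1,s_2)\ge n/r-n/2$, and $s_1+s_2=n/r$. If
\[
\sum_{\bk\in\N_0^3}2^{\bs\cdot\bk}
\|W^{-1}\Delta^*_{\bk}\sigma\|_{L^2_{ul}}<\infty,
\]
then $T_\sigma$ is bounded from $L^2\times L^2$ to $(L^2,\ell^r)$.
\end{enumerate}
\end{thm}

By Subsection \ref{subsecAmalgam}, a target $(L^2,\ell^r)$ may be
replaced by $L^r$, and by $h^1$ when $r=1$.

\subsection{Symbols with compact spectrum}
As in \cite{Bou, KMT}, the theorem rests on an estimate for symbols
whose Fourier transform has compact support; the one below is
\cite[Proposition 4.1]{KMT}. We derive it from \eqref{eqId}, using a
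Fourier series, in the manner of Coifman--Meyer \cite{CM}, in place of
\eqref{eqFTC}.

\begin{prop}\label{propBand}
Let $R_{j,l}\ge1$, $\br\in[1,2]^n$, and $\bp_1,\bp_2\in[2,\infty]^n$
with $1/r_l=1/p_{1,l}+1/p_{2,l}$. Suppose $\sigma$ is bounded,
$\supp\calF\sigma\subset\prod_{j,l}[-R_{j,l},R_{j,l}]$, and
$M=\|W^{-1}\sigma\|_{L^2_{ul}}<\infty$. Then
\[
\|T_\sigma(f_1,f_2)\|_{(L^2,\ell^{\br})}\lesssim
M\Big(\prod_{l=1}^nR_{0,l}^{1/2}R_{1,l}^{1/p_{1,l}}R_{2,l}^{1/p_{2,l}}\Big)
\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
\end{prop}

\begin{proof}
We first estimate the derivatives of $\sigma$. Fix
$\theta\in\calS(\R^{3n})$ with $\widehat\theta=1$ near $[-1,1]^{3n}$, and
define $\theta_R$ by
$\widehat{\theta_R}(\zeta)=\widehat\theta((\zeta_{j,l}/R_{j,l})_{j,l})$.
Then $\sigma=\theta_R*\sigma$. Since $R_{j,l}\ge1$, we also have
$\int|\partial^\alpha\theta_R(z)|\langle z\rangle^L\,dz\lesssim R^\alpha$
for $\alpha\in\{0,1\}^{3n}$. Let $\Omega$ be the set of points
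$(2\pi(m+t_0),\nu_1+t_1,\nu_2+t_2)$ with $t\in[-1,1]^{3n}$. Any translate
of $\Omega$ is covered by boundedly many unit cubes, so \eqref{eqW}
gives $\|\sigma\|_{L^2(\Omega-z)}\lesssim MW(\nu)\langle z\rangle^L$.
Minkowski's inequality now yields
$\|\partial^\alpha\sigma\|_{L^2(\Omega)}\lesssim R^\alpha MW(\nu)$.

Fix $\chi\in C_c^\infty((-1,1)^{3n})$ equal to $1$ on $Q^3$. By
\eqref{eqa} and the Leibniz rule,
$\|\partial^\alpha(\chi a_{m,\nu})\|_{L^2}\lesssim R^\alpha MW(\nu)$ for
$\alpha\in\{0,1\}^{3n}$. The Fourier series of $\chi a_{m,\nu}$ with
period $2$ gives
\begin{equation}\label{eqSeries}
a_{m,\nu}(t)=\sum_{k\in(\Z^n)^3}c_{m,\nu}(k)e^{\pi ik\cdot t},
\qquad t\in Q^3.
\end{equation}
Set $w_j(\mu)=\prod_l\langle\mu_l/R_{j,l}\rangle^{-1}$ and
$w(k)=w_0(k_0)w_1(k_1)w_2(k_2)$. Since
$w(k)^{-2}=\sum_{\alpha\in\{0,1\}^{3n}}R^{-2\alpha}k^{2\alpha}$,
Parseval's identity shows that
\begin{equation}\label{eqCoeff}
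\|c_{m,\nu}/w\|_{\ell^2}\lesssim MW(\nu).
\end{equation}
Moreover, for $\bp\in[2,\infty]^n$,
\begin{equation}\label{eqw}
\|w_j\|_{\ell^{\bp}}\lesssim\prod_lR_{j,l}^{1/p_l}.
\end{equation}
In particular $\|c_{m,\nu}\|_{\ell^1}$ is bounded in $m$ and $\nu$,
which justifies the interchanges of sums and integrals below.

Fix $m$ and $g$ with $\|g\|_{L^2(Q)}=1$. For $\kappa,\mu\in\Z^n$, put
\[
G(\kappa)=\int_Qe^{\pi i\kappa\cdot y}g(y)\,dy,\qquad
H_j(\kappa,\mu)=\int_Qe^{\pi i\kappa\cdot y}\widehat{f_j}(\mu+y)\,dy.
\]
By Parseval's identity, $\|G\|_{\ell^2}^2=2^n$ and
$\|H_j\|_{\ell^2}^2=2^n\|\widehat{f_j}\|_{L^2}^2$. Insert
\eqref{eqSeries} into \eqref{eqId} and integrate against $g(t_0)$ over
$Q$. The result is
\[
\sum_\nu\sum_kc_{m,\nu}(k)\,G(k_0+2\nu_1+2\nu_2)
H_1(k_1+2m,\nu_1)H_2(k_2+2m,\nu_2).
\]
By the Cauchy--Schwarz inequality in $k$ and \eqref{eqCoeff}, its
modulus is at most a constant times
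\[
M\sum_\nu W(\nu)A(\nu_1+\nu_2)B_1(m,\nu_1)B_2(m,\nu_2),
\]
where
\[
A(\mu)=\|w_0(\kappa)G(\kappa+2\mu)\|_{\ell^2_\kappa},\qquad
B_j(m,\mu)=\|w_j(\kappa)H_j(\kappa+2m,\mu)\|_{\ell^2_\kappa}.
\]
Note that $\|A\|_{\ell^2}\le\|w_0\|_{\ell^2}\|G\|_{\ell^2}$. Applying
\eqref{eqB} and taking the supremum over $g$, we get
\begin{equation}\label{eqLocal}
[T_\sigma(f_1,f_2)](m)\lesssim M\|w_0\|_{\ell^2}\,b_1(m)b_2(m),
\qquad b_j(m)=\|B_j(m,\cdot)\|_{\ell^2}.
\end{equation}
Finally,
$b_j(m)^2=\sum_\kappa w_j(\kappa-2m)^2\|H_j(\kappa,\cdot)\|_{\ell^2}^2$,
so the triangle inequality in $\ell^{\bp_j/2}$ gives
$\|b_j\|_{\ell^{\bp_j}}\le\|w_j\|_{\ell^{\bp_j}}\|H_j\|_{\ell^2}$.
The proposition follows from \eqref{eqLocal} by H\"older's inequality in
$m$, \eqref{eqw}, and \eqref{eqCubes}.
\end{proof}

\subsection{Proof of Theorem \ref{thmLimited}}

\begin{proof}
In case (1), the hypotheses imply $0\le s_{1,l},s_{2,l}\le1/2$. Apply
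Proposition \ref{propBand} to $\Delta_{\bk}\sigma$ with
$R_{j,l}=2^{k_{j,l}+1}$ and $1/p_{j,l}=s_{j,l}$. This shows that
$\sum_{\bk}T_{\Delta_{\bk}\sigma}(f_1,f_2)$ converges absolutely in
$(L^2,\ell^{\br})$, with the required bound. The sum of
$\Delta_{\bk}\sigma$ over $\bk\in\{0,\dots,N\}^{3n}$ is the convolution
of $\sigma$ with an approximate identity, and so tends to $\sigma$
weak-$*$ in $L^\infty$ as $N\to\infty$. Hence the series also converges
to $T_\sigma(f_1,f_2)$ in the sense of distributions, and (1) follows.
For (2), argue in the same way with $\Delta^*_{\bk}\sigma$,
$R_{j,l}=2^{k_j+1}$, and $1/p_{j,l}=s_j/n$.
\end{proof}

\end{document}
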